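\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

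\begin{document}
\title{The branched Hitchin section and the cohomology of real character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact Riemann surface of genus $g$, and let $G$ be a split real simple group of type $A_n$ ($n\ge2$), $D_n$, $E_6$, $E_7$, $E_8$ or $G_2$, for example $\SL(n,\R)$ or $\SO_0(n,n)$. The Hitchin section parametrizes contractible components of the $G$-character variety of $X$. We compute the rational cohomology of the irreducible locus of all the other components, in degrees up to $2g$ minus a constant depending on $G$. It is the sum of the tautological cohomology and of new classes supported on branched versions of the Hitchin section. For adjoint $G$, the total is exactly one copy of the Atiyah--Bott algebra for each connected component, although the Hitchin components themselves have no cohomology in positive degree. For non-Hermitian groups without a positive structure, we prove that all classes in this range are tautological.

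\medskip\noindent\textbf{Keywords:} Higgs bundles, Hitchin section, character varieties, Betti numbers.

\noindent\textbf{MSC:} 14H60, 14D20, 53C07, 22E40.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a compact Riemann surface of genus $g\ge 2$ with canonical bundle $K$. Let $G$ be a connected real simple Lie group, $H$ a maximal compact subgroup, and $\fg=\fh\oplus\fm$ the complexified Cartan decomposition. A $G$-Higgs bundle is a holomorphic $H^\C$-bundle $E$ together with a holomorphic section $\theta$ of $E(\fm)\otimes K$. It is polystable exactly when it carries a harmonic metric, that is, a reduction $\mathsf h$ to $H$ with
\[
F(\mathsf h)+[\theta,\theta^{*\mathsf h}]=0 .
\]
By the work of Hitchin, Simpson, Donaldson and Corlette, this identifies the moduli space of $G$-Higgs bundles with the character variety $\cX(G)$ of reductive representations $\pi_1(X)\to G$; see \cite{Hi87,GGM}.

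When $G$ is split, the Hitchin section \cite{Hi92} identifies some components of $\cX(G)$ with vector spaces of holomorphic differentials. For $G=\SL(n,\R)$, its members are orthogonal bundles with a self-dual full flag $F_1\subset\dots\subset F_n$ such that $\theta(F_k)\subset F_{k+1}\otimes K$ and the induced maps
\begin{equation}\label{eq:graded}
F_k/F_{k-1}\longrightarrow F_{k+1}/F_k\otimes K
\end{equation}
are isomorphisms. Li \cite{Li} used this flag to show that the Fuchsian point has the smallest energy density in the section. Li and Mochizuki \cite{LM} used it to construct harmonic metrics on non-compact surfaces, and Ma \cite{Ma} carried both results over to $\SO_0(n,n)$. Li and Mochizuki also allowed the maps \eqref{eq:graded} to have zeros. We call the resulting objects \emph{branched Hitchin bundles}. On a compact surface, a single zero takes them out of the Hitchin component.

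The topology of the other components is much less understood. They were counted by Hitchin \cite{Hi92} for $\mathrm{PSL}(n,\R)$ and in \cite{SOpq} for $\SO(p,q)$; see \cite{BCGGO,Br} for the general picture. Betti numbers have been computed for some small groups, such as $\SL(2,\R)$ \cite{Hi87} and $\mathrm U(2,1)$ \cite{Go,WW}, and the first homotopy groups have been studied for $\mathrm U(p,q)$ \cite{BGG08}. We know of no computation of higher Betti numbers that applies to split groups of arbitrary rank.

There is an obvious guess. Let $\Bun^c$ be the stack of $H^\C$-bundles of topological type $c\in\pi_1(G)$. Atiyah and Bott \cite{AB} computed its cohomology, and the classes pulled back from it are called \emph{tautological}. For compact groups, these classes account for all the cohomology of the irreducible locus in a range that grows with $g$. One might expect the same for every non-Hitchin component. In this paper we show that the guess is wrong, and that branched Hitchin bundles give the exact correction.

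Let $\cX_c^*(G)$ be the open subset of $\cX(G)$ formed by the representations of type $c$ with finite centralizer, and let $\cX^*(G)$ be the union over $c$. We call these representations \emph{irreducible}. Write $X^{(d)}$ for the $d$-th symmetric product of $X$, and put
\begin{equation}\label{eq:nu}
\nu=g-1-\dim(G/H).
\end{equation}
All cohomology has rational coefficients.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be a connected adjoint split group of type $A_n$ $(n\ge2)$, $D_n$, $E_6$, $E_7$, $E_8$ or $G_2$, and let $m_1,\dots,m_\ell$ be the exponents of $H$, ordered as in Lemma \ref{lem:exponents}. To each Hitchin component $\epsilon$ is attached an explicit affine map $c_\epsilon\colon\Z^\ell\to\pi_1(G)$ such that, for every $c$ and every $k\le 2\nu-2$,
\[
H^k(\cX^*_c(G))\cong H^k(\Bun^c)\oplus
\bigoplus_{\epsilon}\ \bigoplus_{\substack{d\in\Z^\ell_{\ge0}\\ c_\epsilon(d)=c}}
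H^{k-2\sum_i m_id_i}\bigl(X^{(d_1)}\times\dots\times X^{(d_\ell)}\bigr).
\]
\end{theorem}

The term $d=0$ is the Hitchin component itself. The term $d$ comes from the branched Hitchin bundles with $d_i$ zeros along the $i$-th simple weight. They form a smooth subvariety of complex codimension $\sum m_id_i$. Theorem \ref{thm:main} also covers groups with nontrivial centre.

Summing over $c$ gives an unexpectedly simple answer.

\begin{theorem}[Corollary \ref{cor:total}]\label{thm:B}
For $G$ as above and $k\le2\nu-2$,
\[
H^k(\cX^*(G))\cong H^k(\Bun^0)^{\oplus b},
\]
where $b$ is the number of connected components of $\cX^*(G)$.
\end{theorem}

Thus the guess is correct on average over the components. The cohomology that the contractible Hitchin components lack is carried by the others.

For groups with no analogue of the Hitchin section, there is no correction.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:C}
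Let $G$ be a connected linear group locally isomorphic to $\mathrm{SU}^*(2n)$ $(n\ge2)$, $\mathrm{Sp}(p,q)$, $\SO(1,n)$ $(n\ge4)$, $E_{6(-26)}$ or $F_{4(-20)}$. Then the map $H^k(\Bun^c)\to H^k(\cX^*_c(G))$ is an isomorphism for $k\le2\nu-2$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item The theorems concern the irreducible locus and a range of degrees. The decompositions are additive; we do not determine the cup product. In degree zero they reduce to a count of components, so their main content is in positive degree.
\item We do not compute the cohomology for Hermitian groups, for $\SO(p,q)$ with $3\le p<q$, or for the quaternionic forms of $F_4,E_6,E_7,E_8$. For the last two families, Theorem \ref{thm:structure} identifies the gradings that can contribute, but we have not evaluated their contributions.
\item We follow Hitchin's use of the $\C^*$-action \cite{Hi87,Hi92}. Lemma \ref{lem:index} is the index estimate of Bradlow, Garc\'ia-Prada and Gothen \cite{BGG03}, and Lemma \ref{lem:filtration} is a version for real groups of Simpson's filtration \cite{Si}. The main step is Proposition \ref{prop:lie}, which shows that a small index forces one of the magical triples of \cite{BCGGO}. Our codimension estimate is made on a stack of filtered objects, so singular fixed points need no separate treatment.
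\item Theorem \ref{thm:B} has an arithmetic relative. Over a finite field, twisted $\SL(3,\R)$-Higgs bundles describe $2$-Selmer elements of elliptic curves \cite{HLN}. The average Selmer size $3$ of Bhargava and Shankar \cite{BS} is a Tamagawa number $2$ plus $1$ from the Kostant section. Products of zeta values like those behind Theorem \ref{thm:B} occur in counts of reducible orbits \cite{SSSW}. We do not use these results.
\end{itemize}
\end{remark}

As an application, we distinguish the non-Hitchin components from one another.

\begin{theorem}[Corollaries \ref{cor:SL} and \ref{cor:SO}]
Assume $\nu\ge2$. For odd $n\ge3$, the two non-Hitchin components of $\cX^*(\SL(n,\R))$ have second Betti numbers $1$ and $2$. For odd $n\ge5$, the four non-Hitchin components of $\cX^*(\SO_0(n,n))$ have second Betti numbers $2,3,3,4$.
\end{theorem}

\subsection*{Organization}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:filtrations}, we attach a filtration to each Higgs bundle and classify the filtrations of small index. In Section \ref{sec:branched}, we construct the branched Hitchin section and compute its codimension. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:app} gives the applications.

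\section{Preliminaries}\label{sec:prelim}
Throughout, $G$ is the identity component of a non-compact real form of a connected complex simple group $G^\C$. We assume that $G$ is not of Hermitian type, so that $H$ is semisimple. Let $\sigma$ be the involution of $\fg$ with eigenspaces $\fh,\fm$, and let $B$ be the Killing form. Dimensions of varieties and stacks are complex dimensions. Put $N=(g-1)\dim\fg$.

\subsection{Preliminaries on $G$-Higgs bundles}
We use the following facts from \cite{GGM,Sch}.
\begin{itemize}
\item The stack of semistable $G$-Higgs bundles is a quotient $[R/\Gamma]$ with $\Gamma$ reductive. There is a good quotient $R\to M$, and $M$ is quasi-projective. Its points are the polystable Higgs bundles. It is homeomorphic to $\cX(G)$, compatibly with topological types.
\item The action $t\cdot(E,\theta)=(E,t\theta)$ of $\C^*$ lifts to an action on $R$ commuting with $\Gamma$, and to an ample line bundle on $M$. Since the Hitchin map is proper, $\lim_{t\to0}t\cdot x$ exists for every $x\in M$.
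\item Deformations of $(E,\theta)$ are governed by the complex
\[
C=\bigl[E(\fh)\xrightarrow{\ \ad\theta\ }E(\fm)\otimes K\bigr],\qquad \chi(C)=-N .
\]
By Serre duality, $\HH^2(C)^*$ is the space of sections of $E(\fm)$ commuting with $\theta$.
\end{itemize}
A $G$-Higgs bundle corresponds to an irreducible representation if and only if the associated $G^\C$-Higgs bundle is stable. In that case $\HH^0(C)=\HH^2(C)=0$, and we call the Higgs bundle irreducible. Such bundles form a smooth Deligne--Mumford stack $\cM^*$ of pure dimension $N$. Its coarse space is an open subvariety $M^*\subset M$ homeomorphic to $\cX^*(G)$.

\begin{lemma}\label{lem:semistable}
Let $(E,\theta)$ be semistable. Every subsheaf of $E(\fg)$ killed by $\ad\theta$ has degree at most $0$. Moreover, $\dim\HH^2(C)\le\dim\fm$.
\end{lemma}
\begin{proof}
The pair $(E,\theta)$ degenerates to a polystable one, whose adjoint Higgs vector bundle has a harmonic metric. Semistability is open, so $(E(\fg),\ad\theta)$ is semistable of degree zero. This gives the first claim. A nonzero section commuting with $\theta$ then has no zeros, since otherwise it would generate a line subbundle of positive degree. Evaluation at a point therefore embeds $\HH^2(C)^*$ in $\fm$.
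\end{proof}

\subsection{Preliminaries on magical triples}
An $\mathfrak{sl}_2$-triple $\{f,h,e\}$ in $\fg$ is \emph{normal} if $e,f\in\fm$ and $h\in\fh$. Following \cite{BCGGO}, a normal triple is \emph{magical} if its centralizer lies in $\fh$ and all highest weight vectors of positive weight lie in $\fm$. We need the following part of their classification.

\begin{theorem}[{\cite[Theorems C and 3.1]{BCGGO}}]\label{thm:magical}
A magical triple exists if and only if $G$ is split, Hermitian of tube type, locally isomorphic to $\SO(p,q)$ with $1<p<q$, or a quaternionic form of $F_4,E_6,E_7,E_8$. If $G$ is split of type $A$, $D$, $E$ or $G_2$, the magical triples are exactly the principal normal triples.
\end{theorem}

The groups in this list are those with a positive structure in the sense of Guichard and Wienhard \cite[Theorem D]{BCGGO}. The groups of Theorem \ref{thm:C} are the non-Hermitian real forms outside the list.

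\subsection{Preliminaries on cohomology}
Let $m_1,\dots,m_\ell$ be the exponents of $H$. By \cite{AB,HS}, the algebra $H^*(\Bun^c)$ is freely generated by the K\"unneth components of the universal characteristic classes. Hence $H^k(\Bun^c)$ is pure of weight $k$, and
\begin{equation}\label{eq:AB}
H^*(\Bun^c)\cong\bigotimes_{i=1}^\ell\Sym^*\bigl(H^*(X)[-2m_i]\bigr).
\end{equation}
Here $\Sym^*$ is the graded symmetric algebra and $[-j]$ raises degrees by $j$. By \cite{Mac}, $H^*(X^{(d)})=\Sym^d H^*(X)$. The Poincar\'e polynomials of the symmetric products have generating function
\begin{equation}\label{eq:Mac}
\Phi(x):=\sum_{d\ge0}P_t(X^{(d)})\,x^d=\frac{(1+tx)^{2g}}{(1-x)(1-t^2x)}.
\end{equation}
We will often use that removing a closed substack of codimension at least $r$ from a smooth stack does not change $H^k$ for $k\le2r-2$. The stack $\cM^*$ and its open substacks have the same rational cohomology as their coarse spaces.

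\section{Filtrations of small index}\label{sec:filtrations}
\subsection{Set-up}
Let $\zeta\in\fh$ be a rational cocharacter of $H^\C$. Denote by $\fh_k$ and $\fm_k$, for $k\in\mathbb Q$, the eigenspaces of $\ad\zeta$. Let $H_\zeta\subset Q_\zeta\subset H^\C$ be the connected subgroups with Lie algebras $\fh_0$ and $\fh_{\ge0}$.

\begin{definition}
A \emph{$\zeta$-filtration} of $(E,\theta)$ is a reduction $E_Q$ of $E$ to $Q_\zeta$ such that $\theta$ is a section of $E_Q(\fm_{\ge-1})\otimes K$. Its \emph{graded} is the induced $H_\zeta$-bundle $E_0$, together with the induced section $\theta_0$ of $E_0(\fm_{-1})\otimes K$. The filtration is \emph{admissible} if the graded is semistable as a $G$-Higgs bundle.
\end{definition}

The graded of an admissible filtration represents $\lim_{t\to0}(E,t\theta)$ in $M$. The zero filtration is admissible exactly when $E$ is semistable.

\begin{lemma}\label{lem:filtration}
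Every semistable $G$-Higgs bundle has an admissible filtration.
\end{lemma}
\begin{proof}
Let $x\in R$ represent the Higgs bundle. Choose a $\C^*$-invariant affine open set $M'\subset M$ containing $\lim_{t\to0}t\cdot[x]$. Its preimage $R'\subset R$ is affine and contains $x$. Let $\Gamma\times\C^*$ act on $R'\times\C$ by
\[
(\gamma,t)(y,s)=(\gamma\, t\cdot y,\,ts).
\]
The closure of the orbit of $(x,1)$ has closed image in $M'\times\C$. This image contains $(t\cdot[x],t)$ for all $t\ne0$, so the orbit closure meets $R'\times\{0\}$. By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Ke}, there is a cocharacter $t\mapsto(\mu(t),t^a)$ along which $(x,1)$ converges to a point of $R'\times\{0\}$. Necessarily $a\ge1$.

We obtain a family of semistable Higgs bundles over $\C$ whose underlying bundle on $X\times\C$ is $\C^*$-equivariant. Such a bundle is the Rees bundle of a reduction of $E$ to the parabolic subgroup of a cocharacter $\eta$ of $H^\C$; see \cite[Section 1]{He}. In these terms, the Higgs field of the family is $t^a\operatorname{Ad}(\eta(t))\theta$. It extends to $t=0$, so the reduction is a $\zeta$-filtration for $\zeta=\eta/a$. Its graded is the central fibre, which is semistable.
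\end{proof}

The deformation complex of the graded is the direct sum of the complexes
\[
C_k=\bigl[E_0(\fh_k)\xrightarrow{\ \ad\theta_0\ }E_0(\fm_{k-1})\otimes K\bigr].
\]
We define the \emph{index} of the filtration to be
\[
\iota=-\sum_{k<0}\chi(C_k).
\]

\subsection{The codimension estimate}
\begin{lemma}\label{lem:index}
If an admissible filtration has index $\iota\le g-2$, then the differential of $C_k$ is generically an isomorphism for every $k<0$. In this case $\iota$ is the sum of the lengths of the cokernels.
\end{lemma}
\begin{proof}
Let $A$ and $D$ be the kernel and cokernel of the differential of $C_k$. By Lemma \ref{lem:semistable}, $\deg A\le0$. The quotient of $D$ by its torsion is $(A')^*\otimes K$, where $A'$ is the kernel of $\ad\theta_0$ on $E_0(\fm_{1-k})$. Again $\deg A'\le0$. Riemann--Roch gives
\[
-\chi(C_k)=\chi(D)-\chi(A)\ge(g-1)(\rk A+\rk D)+\operatorname{length}(D_{\rm tors}).
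\]
Summing over $k<0$ proves the first claim. When both ranks vanish, the inequality is an equality.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $\mathcal B\subset M^*$ be the set of points having an admissible filtration of index at least $g-1$. Every locally closed subvariety of $M^*$ contained in $\mathcal B$ has codimension at least $\nu$.
\end{lemma}
\begin{proof}
Fix $\zeta$ and the topological type of $E_Q$; these determine $\iota$. Let $\mathcal Y$ be the algebraic stack of admissible filtrations of this type on irreducible Higgs bundles. Its deformation complex is
\[
C'=\bigl[E_Q(\fh_{\ge0})\to E_Q(\fm_{\ge-1})\otimes K\bigr].
\]
This complex is filtered, with graded pieces $C_k$ for $k\ge0$. Hence $-\chi(C')=N-\iota$. Lemma \ref{lem:semistable}, applied to the graded, gives
\[
\dim\HH^2(C')\le\sum_{k\ge0}\dim\HH^2(C_k)\le\dim\fm .
\]
Also $\HH^0(C')\subset\HH^0(C)=0$. So the points of $\mathcal Y$ have finite automorphism groups, and
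\[
\dim\mathcal Y\le\max\dim\HH^1(C')\le N-\iota+\dim\fm .
\]
For $\iota\ge g-1$ this is at most $N-\nu$. There are countably many types up to conjugacy. Thus $\mathcal B$ is a countable union of constructible sets of dimension at most $N-\nu$, and the lemma follows.
\end{proof}

The next proposition is the key point. It is proved in Section \ref{sec:lie}.

\begin{proposition}\label{prop:lie}
Suppose that for some $f\in\fm_{-1}$ the map $\ad f\colon\fh_k\to\fm_{k-1}$ is bijective for every $k<0$. Then either $\zeta=0$, or $\zeta=h/2+\xi$, where $h$ is the semisimple element of a magical triple and $\xi$ centralizes that triple.
\end{proposition}

\begin{theorem}\label{thm:structure}
Let $(E,\theta)\in M^*\setminus\mathcal B$. Then either $E$ is semistable, or $(E,\theta)$ has an admissible $\zeta$-filtration of index at most $g-2$, with $\zeta=h/2+\xi$ as in Proposition \ref{prop:lie}.
\end{theorem}
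\begin{proof}
Take an admissible filtration from Lemma \ref{lem:filtration}. Its index is at most $g-2$. By Lemma \ref{lem:index}, the value of $\theta_0$ at a general point of $X$ satisfies the hypothesis of Proposition \ref{prop:lie}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lie}}\label{sec:lie}
The sum of the $\fh_k$ with $k$ even and the $\fm_k$ with $k$ odd is a $\Z$-graded reductive Lie algebra. By Vinberg's theorem \cite{Vi}, $H_\zeta$ therefore has an open orbit on $\fm_{-1}$. The hypothesis on $f$ is an open condition, so we may assume in addition that
\begin{equation}\label{eq:open}
[\fh_0,f]=\fm_{-1}.
\end{equation}
If $f=0$, then $\fh_k=0$ for $k\ne0$. So $\zeta$ is central in the semisimple algebra $\fh$, and $\zeta=0$.

Suppose $f\ne0$. The graded Jacobson--Morozov theorem completes $f$ to a triple with $h\in\fh_0$ and $e\in\fm_1$. Let $\fc$ be the centralizer of the triple. Then $\xi=\zeta-h/2$ is a semisimple element of $\fc\cap\fh$ with rational eigenvalues. We will show that the triple is magical.

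\medskip\noindent\textbf{Step 1. Strings.}
A \emph{string of type $(p,a)$} is a $\sigma$-stable irreducible $\mathfrak{sl}_2$-submodule of $\fg$, of dimension $p+1$, on which $\xi$ acts by the scalar $a$. The algebra $\fg$ is a direct sum of strings. The weight vectors of a string lie alternately in $\fh$ and $\fm$. Its top and bottom vectors have $\zeta$-weights $a+p/2$ and $a-p/2$.

The bottom vector is killed by $\ad f$, and the top vector is not in the image of $\ad f$. The hypothesis and \eqref{eq:open} thus give
\[
\text{bottom in }\fh\ \Longrightarrow\ a\ge p/2,
\qquad
\text{top in }\fm\ \Longrightarrow\ a>-p/2-1 .
\]
The Killing form pairs each string perfectly with a string of type $(p,-a)$, the top of one pairing with the bottom of the other. Applying the implications to both strings leaves four possibilities:
\begin{enumerate}
\item[(i)] $p=0$, $a=0$, and the string lies in $\fh$;
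\item[(ii)] $p$ is even, both ends lie in $\fm$, and $|a|<p/2+1$;
\item[(iii)] $p$ is odd, the bottom lies in $\fh$, the top lies in $\fm$, and $a\ge p/2$;
\item[(iv)] $p$ is odd, the bottom lies in $\fm$, the top lies in $\fh$, and $a\le-p/2$.
\end{enumerate}
Let $\fg_{\rm ev}$ be the sum of the strings with $p$ even. Let $U^+$ and $U^-$ be the sums of the strings of kinds (iii) and (iv). They are the positive and negative parts of $\xi$ on the odd $h$-weight spaces, so they are isotropic and dual to each other.

\medskip\noindent\textbf{Step 2. $U^-\oplus\fg_{\rm ev}\oplus U^+$ is a $\Z$-grading.}
Take strings in $U^+$ of types $(p,a)$ and $(p',a')$. Their bracket is a sum of strings of types $(p'',a+a')$, with $p''$ even and at most $p+p'$. If $p''=p+p'$, the bottom vector is the bracket of the two bottom vectors. It lies in $\fh$, which is impossible by (i) and (ii). If $p''\le p+p'-2$, then $a+a'\ge p''/2+1$, which is also impossible. Hence $[U^+,U^+]=0$, and in the same way $[U^-,U^-]=0$.

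By invariance of $B$, the space $[\fg_{\rm ev},U^\pm]$ is orthogonal to $U^\pm$, so it is contained in $U^\pm$. This proves the claim. The grading is $\sigma$-stable, so it is defined by an element $\delta\in\fc\cap\fh$ acting by $\pm1$ on $U^\pm$ and by $0$ on $\fg_{\rm ev}$.

\medskip\noindent\textbf{Step 3. $\fc\subset\fh$.}
Let $y\in\fc\cap\fm$. Then $\ad y$ preserves $\fg_{\rm ev}$, $U^+$ and $U^-$, preserves the spaces of highest weight vectors of each weight, and exchanges $\fh$ and $\fm$. In each of the three summands, the highest weight vectors of positive weight lie all in $\fm$ or all in $\fh$. So $y$ centralizes every string with $p>0$. These strings generate a nonzero ideal, which is $\fg$. Hence $y=0$.

If $U^+=0$, the triple is now magical. It remains to rule out $U^+\ne0$.

\medskip\noindent\textbf{Step 4. Every string in $U^\pm$ has $p=1$.}
Let $\fs$ be a Cartan subalgebra of the reductive algebra $\fc$. It contains $\xi$ and $\delta$, which are central in $\fc$. Suppose that $U^+$ contains a string with $p\ge3$. We may choose such a string $W$ on which $\fs$ acts by a weight $\lambda$, and a dual string $W'\subset U^-$ of weight $-\lambda$. Fix an isomorphism of $\mathfrak{sl}_2$-modules $W\to W'$, written $v\mapsto v'$. Since $p$ is odd, $\omega(v,w)=B(v,w')$ is a symplectic form on $W$.

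The module $W\otimes W'$ is the sum of irreducible modules of highest weights $2j$, for $0\le j\le p$. For $j=p$, the top vector maps to $\fm$ under the bracket, and the parity alternates with $j$. So for even $j$ the top vector maps to $\fh$. By (i) and (ii), the summands with $j$ even and positive map to zero. The summands with $j$ even form $\Lambda^2W$. Therefore
\begin{equation}\label{eq:z}
[v,w']-[w,v']=\omega(v,w)\,z\qquad(v,w\in W)
\end{equation}
for some $z\in\fc$. This element commutes with $\fs$, so $z\in\fs$. Pairing \eqref{eq:z} with $y\in\fs$ gives $B(y,z)=2\lambda(y)$. Now $\lambda(\delta)=1$, and $B$ is positive definite on the real span of the cocharacters in $\fs$. Hence $\lambda(z)>0$.

Since $U^+$ is abelian, the expression $[u,[v,w']]$ is symmetric in $u,v\in W$. Bracket \eqref{eq:z} with $u$ and sum over cyclic permutations of $u,v,w$. The left side cancels, and we obtain
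\[
\omega(v,w)u+\omega(w,u)v+\omega(u,v)w=0\qquad(u,v,w\in W).
\]
Since $\dim W\ge4$, we can take $\omega(v,w)=1$ and $u\ne0$ orthogonal to both $v$ and $w$. This is a contradiction.

\medskip\noindent\textbf{Step 5. $U^+=0$.}
Otherwise $U^++U^-+[U^+,U^-]$ is a nonzero ideal, so $\fg_{\rm ev}=[U^+,U^-]$. By Step 4, every string in $\fg_{\rm ev}$ then has $p=0$ or $p=2$. Consequently $\fh$ is spanned by $\fc$, the middle vectors of the strings with $p=2$, the bottom vectors of $U^+$, and the top vectors of $U^-$. The element $h+\delta\in\fh$ kills all of these, while $[h+\delta,e]=2e$. So $\fh$ has a nonzero centre, contrary to our assumption on $G$. \qed

\section{The branched Hitchin section}\label{sec:branched}
In this section, $G$ is split of type $A_n$ $(n\ge2)$, $D_n$, $E_6$, $E_7$, $E_8$ or $G_2$.

\subsection{Set-up}
There are finitely many $H^\C$-conjugacy classes of principal normal triples. They are permuted transitively by the automorphisms of $\fg$ commuting with $\sigma$ \cite{KR}. Let $\Delta$ be a set of representatives.

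Fix $\epsilon=\{f,h,e\}\in\Delta$ and put $\zeta=h/2$. The centralizer of $\zeta$ in $\fg$ is a Cartan subalgebra, and $\zeta$ grades the root spaces by height. So $T=H_\zeta$ is a maximal torus of $H^\C$. The involution $\sigma$ permutes the simple roots, and it has $\ell=\dim T$ orbits on them. Restricting one root from each orbit to $T$ gives characters $\beta_1,\dots,\beta_\ell$.

Since $f\in\fm$, we have $f=f_1+\dots+f_\ell$, where $f_i$ has weight $-\beta_i$ and the $f_i$ form a basis of $\fm_{-1}$. The map
\[
\beta=(\beta_1,\dots,\beta_\ell)\colon T\to(\C^*)^\ell
\]
is an isogeny whose kernel is the centre $Z(G)$.

All strings of a principal normal triple have both ends in $\fm$, by Theorem \ref{thm:magical}. Hence $\ad f\colon\fh_{<0}\to\fm_{<-1}$ is bijective. The determinant of $\ad(\sum x_if_i)$ between these spaces is a nonzero $T$-semi-invariant polynomial. Up to a constant, it is therefore a monomial
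\begin{equation}\label{eq:det}
x_1^{m_1}\cdots x_\ell^{m_\ell}.
\end{equation}
The next lemma justifies the notation.

\begin{lemma}\label{lem:exponents}
The integers $m_1,\dots,m_\ell$ in \eqref{eq:det} are the exponents of $H$. In particular they are positive. In the Bourbaki numbering, with the numbering of $F_4$ used for $E_6$, they are as follows.
\[
\begin{array}{c|c|c}
\text{split form}&\fh&(m_1+1,\dots,m_\ell+1)\\ \hline
\mathfrak{sl}(2r+1,\R)&\mathfrak{so}_{2r+1}&(2,4,\dots,2r)\\
\mathfrak{sl}(2r,\R)&\mathfrak{so}_{2r}&(2,4,\dots,2r-2,r)\\
\mathfrak{so}(n,n),\ n\text{ odd}&\mathfrak{so}_n\oplus\mathfrak{so}_n&(2,2,4,4,\dots,n-1,n-1)\\
\mathfrak{so}(n,n),\ n\text{ even}&\mathfrak{so}_n\oplus\mathfrak{so}_n&(2,2,4,4,\dots,n-2,n-2,\frac n2,\frac n2)\\
G_2&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&(2,2)\\
E_6&\mathfrak{sp}_8&(2,6,8,4)\\
E_7&\mathfrak{sl}_8&(2,5,6,8,7,4,3)\\
E_8&\mathfrak{so}_{16}&(4,8,10,14,12,8,6,2)
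\end{array}
\]
\end{lemma}
\begin{proof}
Let $S_\fm$ and $S_\fh$ be the sums of the $T$-weights of $\fm_{>0}$ and $\fh_{>0}$. Comparing weights in \eqref{eq:det} gives
\[
\sum_i(m_i+1)\beta_i=S_\fm-S_\fh .
\]
We evaluate the right side in each case.

For $\mathfrak{sl}(n,\R)$, we have $\fh=\Lambda^2V$ and $\fm\oplus\C=S^2V$, where $V$ has nonzero weights $\pm\varepsilon_1,\dots,\pm\varepsilon_r$. Hence $S_\fm-S_\fh=2\sum\varepsilon_i$. Here $\beta_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<r$. The last weight $\beta_r$ is $\varepsilon_r$ for odd $n$ and $2\varepsilon_r$ for even $n$. This gives the first two rows.

For $\mathfrak{so}(n,n)$, we have $\fh=\Lambda^2V\oplus\Lambda^2W$ and $\fm=V\otimes W$. The rank $\ell$ is the even number among $n-1$ and $n$. After possibly exchanging $V$ and $W$, the weights $\pm\varepsilon_i$ with $\varepsilon_i(\zeta)=n-i$ occur in $V$ for odd $i$ and in $W$ for even $i$. For $i<j$, the weights $\varepsilon_i\pm\varepsilon_j$ occur in $\fm$ if $j-i$ is odd, and in $\fh$ otherwise. For odd $n$, each $\varepsilon_i$ also occurs once in each of $\fh$ and $\fm$. Thus
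\[
S_\fm-S_\fh=2(\varepsilon_1+\varepsilon_3+\dots+\varepsilon_{\ell-1}).
\]
We have $\beta_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<\ell$. The last weight $\beta_\ell$ is $\varepsilon_\ell$ for odd $n$ and $\varepsilon_{\ell-1}+\varepsilon_\ell$ for even $n$. This gives the next two rows.

For $E_6$, the nonzero $T$-weights form a root system of type $F_4$. Each short root occurs once in $\fh$ and once in $\fm$. A long root occurs in $\fm$ if its height is odd, and in $\fh$ otherwise. The positive long roots of odd height sum to $(6,12,16,8)$. Those of even height are $1100$, $1120$, $1122$ and $1342$, with sum $(4,6,8,4)$.

For $G_2$, $E_7$ and $E_8$, the roots of $\fh$ are the roots of even height. So $S_\fm-S_\fh=S-2S_\fh$, where $S$ is the sum of all positive roots. The simple roots of $\fh$ are the roots of height two and one root of height four. The latter is $3\alpha_1+\alpha_2$ for $G_2$, and $\alpha_2+\alpha_3+\alpha_4+\alpha_5$ for $E_7$ and $E_8$. The standard expressions for sums of positive roots give
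\[
\begin{array}{c|c|c}
&S&S_\fh\\ \hline
G_2&(10,6)&(4,2)\\
E_7&(34,49,66,96,75,52,27)&(16,22,30,44,34,24,12)\\
E_8&(92,136,182,270,220,168,114,58)&(44,64,86,128,104,80,54,28)
\end{array}
\]
In every case, the resulting coefficients are the degrees of the basic invariants of $\fh$.
\end{proof}

\subsection{The branched strata}
Let $\Lambda$ be the set of pairs consisting of $\epsilon\in\Delta$ and a cocharacter $\lambda$ of the corresponding torus $T$, subject to
\[
d_i:=2g-2-\langle\beta_i,\lambda\rangle\ge0\qquad(1\le i\le\ell).
\]
We denote such a pair simply by $\lambda$. Write $[\lambda]$ for its class in $\pi_1(H^\C)=\pi_1(G)$, and put $\iota(\lambda)=\sum m_id_i$.

For a $T$-bundle $E_0$ of degree $\lambda$, let $L_i=E_0(\beta_i)$. Let $F_\lambda$ be the set of isomorphism classes of pairs
\[
\Bigl(E_0,\ \theta_0=\sum_i s_if_i\Bigr),\qquad 0\ne s_i\in H^0(X,L_i^{-1}\otimes K).
\]
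Such a pair is determined by $E_0$ and the divisors of the $s_i$. So $F_\lambda$ is a smooth projective variety. It is the \'etale cover of $X^{(d_1)}\times\dots\times X^{(d_\ell)}$, with group $H^1(X,Z(G))$, pulled back from the isogeny of Picard varieties defined by $\beta$.

By \eqref{eq:det}, a filtration with graded in $F_\lambda$ has index $\iota(\lambda)$. If $G$ is adjoint, then $\beta$ is an isomorphism and $F_\lambda=\prod X^{(d_i)}$. In that case the map in Theorem \ref{thm:A} is
\begin{equation}\label{eq:type}
c_\epsilon(d)=\sum_i(2g-2-d_i)[\varpi_i],
\end{equation}
where $\varpi_1,\dots,\varpi_\ell$ is the basis of cocharacters dual to $\beta_1,\dots,\beta_\ell$.

\begin{proposition}\label{prop:strata}
The varieties $F_\lambda$ with $\iota(\lambda)\le g-2$ embed disjointly in the smooth locus of $M^*$. Each is a union of connected components of the fixed locus $M^{\C^*}$. The set
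\[
U_\lambda=\{x\in M:\ \lim_{t\to0}t\cdot x\in F_\lambda\}
\]
is a smooth locally closed subvariety of $M^*$ of codimension $\iota(\lambda)$, and it is an affine space bundle over $F_\lambda$.
\end{proposition}
\begin{proof}
Let $(E_0,\theta_0)\in F_\lambda$. Since $d_i\le\iota(\lambda)\le g-2$, every $L_i$ has positive degree. At a general point, $\theta_0$ is regular nilpotent, so it lies in a unique Borel subalgebra, namely $\fg_{\le0}$. Therefore every parabolic reduction of the $G^\C$-bundle that contains $\theta_0$ is induced by a parabolic subalgebra $\mathfrak p\supset\fg_{\le0}$. If $\mathfrak p\neq\fg$, then $\deg E_0(\mathfrak p)$ is the degree of the nilradical, which is negative. So the $G^\C$-Higgs bundle is stable, and $F_\lambda$ maps to $M^*$.

The element $\zeta$ defines a holomorphic section of $E_0(\fh)$ with $[\zeta,\theta_0]=-\theta_0$. This section is unique because $\HH^0(C)=0$. Hence the Higgs bundle determines its reduction to $T$. It also determines $\epsilon$, through the $H^\C$-orbit of the general value of $\theta_0$. The maps $F_\lambda\to M^*$ are thus injective, with disjoint images. Moreover, every automorphism lies in $T$ and fixes the $s_i$, so it belongs to $Z(G)$. It follows that $M$ is smooth at these points.

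The points of $F_\lambda$ are fixed by $\C^*$, which acts on the summand $\HH^1(C_k)$ of the tangent space with weight $k$. The complex $C_0$ is $\mathcal O^{\ell}\to\bigoplus L_i^{-1}\otimes K$, so
\[
\dim\HH^1(C_0)=\sum d_i=\dim F_\lambda .
\]
An injective morphism between smooth varieties of the same dimension is an open embedding. Since $F_\lambda$ is projective, it is a union of components of the fixed locus. The negative weight spaces have total dimension $\iota(\lambda)$. The last assertion is now the theorem of Bia{\l}ynicki-Birula \cite{BB}, applied to the smooth locus of $M^*$.
\end{proof}

We call the union of the $U_\lambda$ the \emph{branched Hitchin section}. When all $d_i$ vanish, $F_\lambda$ consists of Fuchsian points and $U_\lambda$ is a union of Hitchin components \cite{Hi92}. For adjoint $G$, this identifies $\Delta$ with the set of Hitchin components.

\section{Cohomology of the irreducible locus}\label{sec:main}
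\begin{theorem}\label{thm:main}
Let $G$ be split of type $A_n$ $(n\ge2)$, $D_n$, $E_6$, $E_7$, $E_8$ or $G_2$, or let $G$ be one of the groups of Theorem \ref{thm:C}. In the second case put $\Lambda=\emptyset$. Then for all $c\in\pi_1(G)$ and $k\le2\nu-2$,
\[
H^k(\cX_c^*(G))\cong H^k(\Bun^c)\oplus\bigoplus_{\lambda\in\Lambda,\ [\lambda]=c}H^{k-2\iota(\lambda)}(F_\lambda).
\]
The first summand is the space of tautological classes.
\end{theorem}

We fix $c$ and restrict all moduli spaces to this topological type.

\subsection{The semistable stratum}
Let $U\subset M^*$ be the open set where the bundle $E$ is semistable.

\begin{lemma}\label{lem:open}
The tautological map $H^k(\Bun^c)\to H^k(U)$ is an isomorphism for $k\le2\nu-2$. In particular, $H^k(U)$ is pure of weight $k$ in this range.
\end{lemma}
\begin{proof}
Let $\Bun^\circ\subset\Bun^c$ be the open substack of stable bundles with $H^0(E(\fm))=0$. We first show that its complement has codimension at least $g-1$. Recall that $\dim\Bun^c=(g-1)\dim\fh$.

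A bundle that is not stable has a reduction to a proper parabolic subgroup $Q$ with $\deg E_Q(\mathfrak q)\ge0$. The stack of these reductions has dimension at most $(g-1)\dim\mathfrak q$.

A stable bundle comes from a representation into $H$ \cite{Ra}, and every holomorphic section of $E(\fm)$ is then flat. If there is a nonzero one, the holonomy fixes a nonzero vector of $\fm$. The stabilizers in $H$ of such vectors form finitely many conjugacy classes of subgroups $H'$ with $\dim H'<\dim H$. The stack of $(H')^\C$-bundles has dimension $(g-1)\dim H'$. This proves the codimension bound.

If $E\in\Bun^\circ$, then $E(\fg)$ is unitary flat and has no nonzero sections. So the associated $G^\C$-bundle is stable, and $(E,\theta)$ is irreducible for every $\theta$. Since $H^1(E(\fm)\otimes K)=0$, these pairs form a vector bundle $\mathcal V$ over $\Bun^\circ$. It is open in the stack of $U$.

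For any semistable $E$, the bundle $E(\fm)$ is semistable of degree zero. Hence
\[
h^0(E(\fm)\otimes K)=(g-1)\dim\fm+h^0(E(\fm))\le g\dim\fm .
\]
The complement of $\mathcal V$ in the stack of $U$ thus has dimension at most
\[
(g-1)(\dim\fh-1)+g\dim\fm=N-\nu .
\]
For $k\le2\nu-2$, we conclude that
\[
H^k(\Bun^c)\cong H^k(\Bun^\circ)\cong H^k(\mathcal V)\cong H^k(U).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For a connected component $F$ of $M^{\C^*}$, let $F^+\subset M$ be the set of points whose limit as $t\to0$ lies in $F$. These sets partition $M$.

We can number the components $F^1,F^2,\dots,F^r$ so that $(F^1)^+\cup\dots\cup(F^j)^+$ is open for every $j$. To see this, embed $M$ equivariantly in a projective space. The points whose lowest nonzero weight is at most $w$ form an open set. On the set where that weight equals $w$, the limit map is a morphism, so the sets $F^+$ contained in it are open and closed in it. It suffices to order the components by $w$.

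Define open subsets $U=O_0\subset O_1\subset\dots\subset O_r=M^*$ by
\[
O_j=U\cup\Bigl(M^*\cap\bigcup_{i\le j}(F^i)^+\Bigr).
\]
Each difference $Y_j=O_j\setminus O_{j-1}$ is closed in $O_j$. There are two cases.

\medskip\noindent\textbf{Case 1.} $F^j$ is a component of some $F_\lambda$ with $\iota(\lambda)\le g-2$.

Points of $U$ have limits with zero Higgs field, so $(F^j)^+$ does not meet $U$. By Proposition \ref{prop:strata}, $Y_j=(F^j)^+$ is smooth of codimension $\iota=\iota(\lambda)$, lies in the smooth locus, and is an affine space bundle over $F^j$. The Thom isomorphism gives
\begin{equation}\label{eq:Thom}
H^k(O_j,O_{j-1})\cong H^{k-2\iota}(F^j)(-\iota).
\end{equation}
As $F^j$ is smooth and projective, this is pure of weight $k$ for every $k$.

\medskip\noindent\textbf{Case 2.} $F^j$ is any other component.

We claim that $Y_j\subset\mathcal B$. Suppose that $x\in Y_j\setminus\mathcal B$. Since $x\notin U$, Theorem \ref{thm:structure} gives an admissible filtration of index at most $g-2$, with $\zeta=h/2+\xi$ for a magical triple. For the groups of Theorem \ref{thm:C} there is no such triple.

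For the split groups, Theorem \ref{thm:magical} shows that the triple is principal. Its centralizer is zero, so $\xi=0$. After conjugation, the triple belongs to $\Delta$, and the graded has the form $(E_0,\sum s_if_i)$. By Lemma \ref{lem:index}, the determinant $\prod s_i^{m_i}$ is not identically zero. Since each $m_i$ is positive, each $s_i$ is nonzero. So the limit of $x$ lies in some $F_\lambda$ with $\iota(\lambda)\le g-2$. This contradicts the choice of $F^j$ and proves the claim.

By Lemma \ref{lem:codim}, $Y_j$ has codimension at least $\nu$. Hence $H^k(O_j)\cong H^k(O_{j-1})$ for $k\le2\nu-2$.

\medskip
We now show by induction on $j$ that $H^k(O_j)$ is pure of weight $k$ for $k\le2\nu-2$. For $j=0$ this is Lemma \ref{lem:open}, and Case 2 changes nothing. In Case 1, the connecting map
\[
H^k(O_{j-1})\longrightarrow H^{k+1}(O_j,O_{j-1})
\]
is a morphism of mixed Hodge structures \cite{De} from weight $k$ to weight $k+1$, so it vanishes. By \eqref{eq:Thom}, we obtain exact sequences
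\[
0\to H^{k-2\iota}(F^j)(-\iota)\to H^k(O_j)\to H^k(O_{j-1})\to0\qquad(k\le2\nu-2).
\]
This completes the induction.

Adding up these sequences gives the formula, with the sum restricted to $\iota(\lambda)\le g-2$. The remaining $\lambda$ contribute nothing, since $2\iota(\lambda)>k$ for them. Finally, the tautological map to $H^k(M^*)$ becomes an isomorphism after restriction to $U$. So its image is the first summand.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{The total cohomology}
\begin{corollary}\label{cor:total}
Let $G$ be as in Theorem \ref{thm:A}, with $\nu\ge1$. Then $\cX^*(G)$ has $b=|\pi_1(G)|+|\Delta|$ components, and $H^k(\cX^*(G))\cong H^k(\Bun^0)^{\oplus b}$ for $k\le2\nu-2$. Equivalently,
\[
P_t(\cX^*(G))\equiv b\prod_{i=1}^\ell\frac{(1+t^{2m_i+1})^{2g}}{(1-t^{2m_i})(1-t^{2m_i+2})}\pmod{t^{2\nu-1}}.
\]
\end{corollary}
\begin{proof}
Sum the formula of Theorem \ref{thm:main} over $c$. The tautological terms give $|\pi_1(G)|$ copies of \eqref{eq:AB}. Each $\epsilon\in\Delta$ contributes
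\[
\bigotimes_{i=1}^\ell\ \bigoplus_{d\ge0}H^*(X^{(d)})[-2m_id]=\bigotimes_{i=1}^\ell\Sym^*\bigl(H^*(X)[-2m_i]\bigr).
\]
By Lemma \ref{lem:exponents}, this is one more copy of \eqref{eq:AB}. Taking $k=0$ identifies $b$, and \eqref{eq:Mac} gives the series.
\end{proof}

In degree zero, Theorem \ref{thm:main} shows that each $\cX^*_c(G)$ has exactly one component besides its Hitchin components. That component contains all the strata $U_\lambda$ of type $c$ with $\iota(\lambda)>0$. Its Poincar\'e series is therefore obtained by omitting the terms with $d=0$.

\subsection{The groups $\SL(n,\R)$ and $\SO_0(n,n)$}
\begin{corollary}\label{cor:SL}
Let $G=\SL(2r+1,\R)$ with $\nu\ge1$. The non-Hitchin component of $\cX^*(G)$ with Stiefel--Whitney class $w\in\{0,1\}$ has Poincar\'e series
\[
\frac32\prod_{i=1}^r\Phi(t^{4i-2})+\frac{(-1)^w}{2}\prod_{i=1}^r\Phi\bigl((-1)^it^{4i-2}\bigr)-(1-w)\pmod{t^{2\nu-1}}.
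\]
If $\nu\ge2$, its second Betti number is $1+w$.
\end{corollary}
\begin{proof}
The group is adjoint, $\Delta$ has one element, and $m_i=2i-1$. The cocharacter $\varpi_i$ is the sum of the first $i$ standard cocharacters of $\SO(2r+1,\C)$. Its class is $i\bmod2$, so \eqref{eq:type} reads $w=\sum i\,d_i\bmod2$. The tautological part has series $\prod\Phi(t^{4i-2})$. By \eqref{eq:Mac}, the terms with $\sum i\,d_i\equiv w$ add up to
\[
\frac12\prod_i\Phi(t^{4i-2})+\frac{(-1)^w}2\prod_i\Phi\bigl((-1)^it^{4i-2}\bigr).
\]
It remains to remove the Hitchin component, which has $w=0$.
\end{proof}

The extra class in degree two for $w=1$ is represented by a divisor. This divisor is the closure of the stratum of branched Hitchin bundles for which the first and last maps in \eqref{eq:graded} have one common simple zero and the other maps have none.

\begin{corollary}\label{cor:SO}
Let $G=\SO_0(n,n)$ with $n\ge5$ odd and $\nu\ge2$. The non-Hitchin components of $\cX^*(G)$ of types $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ in $\pi_1(G)=(\Z/2)^2$ have second Betti numbers $2$, $3$, $3$ and $4$.
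\end{corollary}
\begin{proof}
The group is adjoint and $H=\SO(n)\times\SO(n)$, so there are two tautological classes in degree two. The set $\Delta$ has two elements, exchanged by swapping the factors. For each of them, $m_1=m_2=1$ and the other exponents are at least $3$. For the triple used in the proof of Lemma \ref{lem:exponents}, we have $[\varpi_1]=(1,0)$ and $[\varpi_2]=(1,1)$. For the other triple, these classes are $(0,1)$ and $(1,1)$. So the four strata of codimension one have types $(1,0)$, $(0,1)$, $(1,1)$ and $(1,1)$. Each adds one class in degree two.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} is equally explicit when $Z(G)\ne1$, as for $\SL(n,\R)$ and $\SO_0(n,n)$ with $n$ even. With complex coefficients, the cohomology of $F_\lambda$ splits according to the characters $\chi$ of $H^1(X,Z(G))$. Each $\chi$ determines rank one local systems $\chi_1,\dots,\chi_\ell$ on $X$, and its summand is $\bigotimes_i\Sym^{d_i}H^*(X,\chi_i)$. In the generating functions, one replaces the $i$-th factor $\Phi(x)$ by $(1+tx)^{2g-2}$ whenever $\chi_i$ is nontrivial.
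\end{remark}

\end{document}
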